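# Cohomology of the general linear group over the integers modulo $p^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p$ odd and $n\ge 2$, we count the generators of the algebra $H^*(GL(\mathbb Z/p^n),\mathbb F_p)$. In degree $d$, their number is an explicit quantity of size $d^{(1/2+o(1))\log_p d}$, independent of $n$, plus an error $O(d^2)$.

## 1. Introduction

Quillen [Q] determined the stable cohomology of the general linear groups of finite fields. For the ring $\mathbb Z/p^2$, Evens and Friedlander [EF] made low-degree calculations, starting from the cohomology of $GL(\mathbb F_p)$ with coefficients in exterior and symmetric powers of matrices. This problem is one motivation for the bifunctor cohomology of Franjou and Friedlander [FF], and for Touzé's calculation [T] with coefficients in matrix polynomials.

Much is now known about the $K$-theory of $\mathbb Z/p^n$. Antieau, Krause and Nikolaus [AKN] give an algorithm for the $K$-groups, and Hahn, Levy and Senger [HLS] compute $K$-theory modulo $(p,v_1)$. The present article returns to the cohomology of the group itself.

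Throughout, $p$ is an odd prime, $q=2p-2$, and (co)homology has coefficients in $\mathbb F_p$. Define integers $e(m,d)$ by
$$\sum e(m,d)\,s^mt^d=(1+st)\prod_{i\ge0}\frac{1+st^{2p^i}}{1-s^2t^{2p^i}}.$$
Put $\kappa(m,d)=e(m,d)-e(m,d/p)$ if $2p$ divides $d$, and $\kappa(m,d)=e(m,d)$ otherwise. By Cartan's calculation, $\kappa(m,d)$ is the number of generators of degree $d$ of $H^*(K(\mathbb Z/p,m))$. Finally, define $c(t)=\sum c_mt^m$ by
$$c(t)=\frac{t^2(1+t^{q+1})}{(1+t)(1-t^2)(1-t^{2p})}-\frac{t^{2p}(1-t^q)(1+t^{pq+1})}{(1-t^2)(1-t^{2p})(1+t^{q+1})(1-t^{pq})}.$$

**Theorem 1.1.** *Let $k$ be the field with $p^f$ elements, let $n\ge2$, and let $W_n(k)$ be the ring of Witt vectors of length $n$, so that $W_n(\mathbb F_p)=\mathbb Z/p^n$. A minimal presentation of the graded commutative algebra $H^*(GL(W_n(k)))$ has*
$$g_d(W_n(k))=f\sum_{m=1}^d c_m\,\kappa(m,d)+O(d^2)$$
*generators of degree $d$, and $O(d^2)$ relations of degree $d$.*

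To my knowledge, this cohomology had been calculated only in low degrees. The theorem says that, up to the error term, it has as many generators as that of the virtual product $\prod_m K(\mathbb Z/p,m)^{fc_m}$. The main term grows faster than any polynomial:

**Proposition 1.2.** *We have $g_d(W_n(k))=d^{(1/2+o(1))\log_p d}$, and*
$$\log\sum_{i\le d}\dim H^i(GL(W_n(k)))=d\cdot\exp\Big(-(1+o(1))\sqrt{2\log p\,\log d}\Big).$$

The rings $W_2(k)$ and $k[x]/x^2$ give the same second page in the spectral sequence of [EF]. Their $K$-groups also have the same orders in large degrees [AKN]. Cohomology separates them:

**Proposition 1.3.** *For every $n\ge 2$, the ratio $g_d(k[x]/x^2)/g_d(W_n(k))$ tends to $p$.*

Theorem 1.1 is not an exact formula, and the prime $2$ is not treated. The implied constants depend on $k$ and $n$.

The proofs take up Section 2. They use the Dieudonné theory of infinite loop spaces [GLM, G], an estimate on Brown–Gitler modules, and a calculation of topological cyclic homology. A change of ring based on [HLS] is treated separately in Section 3.

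## 2. Counting the generators of $H^*(GL(W_n(k)))$

We fix some notation. All spectra are $p$-completed. We write $\alpha_d\approx\beta_d$ for $\alpha_d-\beta_d=O(d^2)$. Terms with a non-integral index are zero.

Let $A(1)$ be the subalgebra of the Steenrod algebra generated by $Q_0=\beta$ and $P^1$. It contains the central element $Q_1=[P^1,Q_0]$. Its socle is spanned by $\omega=(P^1)^{p-1}Q_0Q_1$, and its Poincaré series is
$$a(t)=(1+t)(1+t^{q+1})\frac{1-t^{pq}}{1-t^q}.$$

Let $C$ be a spectrum with one cell in each of the degrees $0,q,\dots,(p-1)q$, on whose cohomology $(P^1)^{p-1}\ne0$. One can take a desuspended stable summand of $\mathbb{CP}^{p(p-1)}$. Put
$$F=C\wedge V(1),\qquad V(1)=S/(p,v_1).$$
Then $H_*F$ is free of rank one over $A(1)$, and the identity of $F$ has order $p$. For a spectrum $X$, set
$$b_X(t)=\sum_m b_m(X)t^m=\sum_m\dim\pi_m(F\wedge X)\,t^m,\qquad \sum_m c_m(X)t^m=\frac{b_X(t)}{a(t)}.$$

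The argument has two steps. We first show that $b_X$ determines the number of generators of $H^*(\Omega^\infty X)$ up to $O(d^2)$, for a class of spectra containing those we need. We then compute $b_X$.

### First step: infinite loop spaces

Let $j$ be the connective cover of the $K(1)$-local sphere. It is the fibre of a map $\theta:\ell\to\Sigma^q\ell$, where $\ell$ is the Adams summand. On fundamental cohomology classes, $\theta$ induces a unit multiple of $P^1$.

**Definition 2.1.** A $j$-module $X$ is *moderate* if it is bounded below and its groups $\pi_mX$ are finite, of length bounded by a polynomial in $m$.

For such an $X$, the numbers $b_m(X)$ are polynomially bounded. So are the $c_m(X)$, since the roots of $a(t)$ lie on the unit circle.

Let $J(d)$ be the Brown–Gitler unstable module. By Miller's description [S, §2.4],
$$\bigoplus_{d\text{ even}}J(d)=\mathbb F_p[x_0,x_1,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots),$$
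where $x_i,\tau_i\in J(2p^i)$ have degrees $2$ and $1$. The operations $Q_0,Q_1,P^1$ act as derivations, with
$$Q_0\tau_i=x_i,\qquad Q_1\tau_i=x_{i-1}^p,\qquad P^1x_i=x_{i-1}^p\qquad(x_{-1}=0).$$
Their other values on generators are zero. In particular, $\dim J(d)^m=e(m,d)$ for $d$ even.

**Theorem 2.2** ([GLM], [G]). *For $d>0$ even, there is a finite spectrum $T(d)$ with $H^*T(d)\simeq J(d)$ and the following property. For every connected spectrum $X$, the group $[T(d),X]$ is the degree $d$ part of the Dieudonné module of the Hopf algebra $H_*(\Omega^\infty X)$.*

Let $X$ be connected and moderate, and write $\delta_d(X)$ for the length of this group. The Hopf algebras $H^*(\Omega^\infty X)$ and $H_*(\Omega^\infty X)$ each split as an exterior algebra on odd primitives tensored with an evenly graded Hopf algebra. By Borel's theorem, the even factor is a tensor product of polynomial and truncated polynomial algebras. For either of the two Hopf algebras, $\delta_d(X)$ counts the nonzero elements $x^{p^i}$ of degree $d$, where $x$ runs over the even generators and $i\ge0$.

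Let $g_d(X)$ and $r_d(X)$ be the numbers of generators and of truncation relations of degree $d$ in $H^*(\Omega^\infty X)$. For $d$ even, we thus have
$$g_d(X)=\delta_d(X)-\delta_{d/p}(X)+r_d(X).\tag{1}$$

The next lemma says that $J(d)$ is almost free over $A(1)$. Separating a large free part from a small remainder is an idea familiar from Mahowald's $bo$-resolutions [M].

**Lemma 2.3.** *Let $d>0$ be even and $h=\lfloor\log_p(d/2)\rfloor$. As an $A(1)$-module, $J(d)$ is the sum of a free module and a module $M(d)$ of dimension at most $(2p+2)^{h+1}$, concentrated in degrees at most $2p(p+1)(h+1)$.*

*Proof.* Let $\mathcal S$ be the subalgebra generated by the $x_i$ and $\tau_i$ with $i\le h+1$. It contains $J(d)$. Put $N=p(p+1)$ and, for $0\le i\le h$,
$$y_i=x_i^{p-1}\tau_i\,x_{i+1}^{p-1}\tau_{i+1},\qquad w_i=\omega\, y_i.$$
Then $w_i$ is an $A(1)$-invariant homogeneous polynomial in $x_{i-1},x_i,x_{i+1}$. Modulo the $A(1)$-stable ideal $(x_{i-1}^p)$, we find
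$$Q_0Q_1y_i\equiv\pm x_i^{2p}x_{i+1}^{p-1},\qquad w_i\equiv\pm x_i^{N}.$$
So $w_i$ has leading monomial $x_i^N$ for the reverse lexicographic order in which $x_0<x_1<\cdots$. Hence $w_0,\dots,w_h$ is a regular sequence.

Multiplication by $w_i$ on $\mathcal S_i=\mathcal S/(w_0,\dots,w_{i-1})$ factors through a free $A(1)$-module:
$$\mathcal S_i\xrightarrow{\ z\mapsto\omega\otimes z\ }A(1)\otimes\mathcal S_i\xrightarrow{\ \alpha\otimes z\mapsto(\alpha y_i)z\ }\mathcal S_i.$$
This multiplication is injective, so the projection $\mathcal S_i\to\mathcal S_{i+1}$ is a split monomorphism in the stable module category. All of this respects the grading by $d$. By Krull–Schmidt, the non-free part $M(d)$ of $J(d)$ is a summand of the image of $J(d)$ in $\mathcal S_{h+1}$.

That image has as a basis the monomials $\prod_{i\le h}x_i^{a_i}\tau_i^{\epsilon_i}$ with $a_i<N$, $\epsilon_i\le1$ and $\sum(a_i+\epsilon_i)p^i=d/2$. Once the earlier exponents are chosen, $a_i+\epsilon_i$ is prescribed modulo $p$. This leaves at most $2(p+1)$ choices for each $i$. Both bounds follow. ∎

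Let $\nu_d(s)$ be the number of free summands of $J(d)$ whose socle lies in degree $s$. For fixed $s$, counting monomials gives
$$\nu_d(s)\le e(s,d)=O((\log d)^s).\tag{2}$$

**Lemma 2.4.** *For $X$ connected and moderate, and $d$ even,*
$$\delta_d(X)\approx\sum_s\nu_d(s)\,b_s(X)\approx\sum_m c_m(X)\,e(m,d).$$
*Adding a Laurent polynomial to $b_X$ changes these two sums by $O(d^2)$.*

*Proof.* Let $Z$ be a finite spectrum whose homology is free over $A(1)$. Then $H^*(\ell\wedge Z)$ is free over the Steenrod algebra. So $\ell_*Z$ identifies with $\ker Q_0\cap\ker Q_1\subset H_*Z$. The map $\theta$ acts there as a unit multiple of $P^1$. Therefore every $A(1)$-invariant class of $H_*Z$ comes from $j_*Z$.

Apply this to $Z=DF\wedge DT(d)$, where $D$ is Spanier–Whitehead duality. It shows that the inclusion of the free part of $J(d)=H_{-*}DT(d)$ is induced, after applying $H\mathbb F_p\wedge_j-$, by a map of $j$-modules. Complete this map to a cofibre sequence
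$$\bigvee_s(\Sigma^{-s}F\wedge j)^{\vee\nu_d(s)}\longrightarrow DT(d)\wedge j\longrightarrow U.$$
Then $\pi_{-*}(H\mathbb F_p\wedge_jU)=M(d)$. Since $j$ is connective with $\pi_0j=\mathbb Z_p$, the module $U$ has a cell structure with one cell for each element of a basis of $M(d)$. By Lemma 2.3, there are $O(d^\gamma)$ cells, where
$$\gamma=\log_p(2p+2)<2,$$
and their degrees lie between $-O(\log d)$ and $0$.

Since $X$ is moderate, $\pi_0$ and $\pi_1$ of $U\wedge_jX$ have length $O(d^\gamma(\log d)^B)$ for some $B$, hence $O(d^2)$. The long exact sequence gives the first estimate.

Next, the equality $b_X(t)=a(t)\sum c_m(X)t^m$ gives
$$\sum_m c_m(X)\,e(m,d)=\sum_s\nu_d(s)\,b_s(X)+\sum_m c_m(X)\dim M(d)^m.$$
The last sum is $O(d^2)$ by Lemma 2.3. This argument applies to any Laurent series with polynomially bounded coefficients in place of $b_X$. So the final assertion follows from (2). ∎

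It remains to reach the odd degrees and to bound the number of relations. We use a classical property of the bar spectral sequence.

**Lemma 2.5.** *For $Y$ connected and moderate, and $d\ge3$ odd,*
$$g_d(\Sigma Y)\le\delta_{d-1}(Y),\qquad g_{d+1}(\Sigma Y)\le g_d(Y)+\delta_{(d-1)/p}(Y).$$

*Proof.* There is a spectral sequence of Hopf algebras
$$E_2=\mathrm{Ext}_{H_*(\Omega^\infty Y)}(\mathbb F_p,\mathbb F_p)\Longrightarrow H^*(\Omega^\infty\Sigma Y).$$
Its second page is free graded commutative on primitive generators. Each generator $x$ of $H_*(\Omega^\infty Y)$ gives one of filtration $1$ and total degree $|x|+1$. Each relation $x^{p^i}=0$ gives one of filtration $2$ and total degree $p^i|x|+2$. The numbers of these generators satisfy the stated bounds. It therefore suffices to show that no new generators appear on later pages.

Suppose that $E_r$ is a tensor product of exterior, polynomial and truncated polynomial algebras on such primitives. The differential of a generator is primitive of filtration at least $3$. It is therefore a $p^i$-th power of a combination of even generators. By parity, $d_r$ vanishes on the even generators.

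On the odd generators, the equation $r+1=p^i$ or $r+1=2p^i$ determines $i$ and the filtration of the even generators involved. Those truncated on earlier pages have zero $p^i$-th power. So, after a linear change of generators, $d_r$ sends some exterior generators to $p^i$-th powers of distinct polynomial generators and kills the others. Thus $E_{r+1}$ has the same form, on a subset of these generators. ∎

**Proposition 2.6.** *Let $X$ be a moderate $j$-module with $\pi_mX=0$ for $m\le2$. Then*
$$g_d(X)\approx\sum_m c_m(X)\,\kappa(m,d),\qquad r_d(X)\approx0.$$
*Adding a Laurent polynomial to $b_X$ changes the sum by $O(d^2)$. Moreover, for $d$ odd,*
$$g_d(X)\approx\delta_{d-1}(\Sigma^{-1}X),\qquad g_{d+1}(X)\approx\delta_{d-1}(\Sigma^{-2}X)+\delta_{(d-1)/p}(\Sigma^{-1}X).\tag{3}$$

*Proof.* Let $Y$ be connected and moderate, and let $d\geq 3$ be odd. By (1) and Lemma 2.5,
$$\begin{aligned}\delta_{d+1}(\Sigma^2Y)-\delta_{(d+1)/p}(\Sigma^2Y)&\le g_{d+1}(\Sigma^2Y)\\&\le g_d(\Sigma Y)+\delta_{(d-1)/p}(\Sigma Y)\\&\le\delta_{d-1}(Y)+\delta_{(d-1)/p}(\Sigma Y).\end{aligned}$$
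The gap in the first inequality is $r_{d+1}(\Sigma^2Y)$.

Sort the monomials of $J(d+1)$ into those divisible by $x_0$, those divisible by $\tau_0$ but not by $x_0$, and the rest. This gives
$$e(m,d+1)=e(m-2,d-1)+e\big(m-1,\tfrac{d-1}p\big)+e\big(m,\tfrac{d+1}p\big).$$
By Lemma 2.4, the two ends of the chain of inequalities therefore differ by $O(d^2)$. Hence each of the three gaps is $O(d^2)$.

Taking $Y=\Sigma^{-2}X$ proves the assertions in even degrees. Taking $Y=\Sigma^{-1}X$ proves them in odd degrees, where $\kappa(m,d)=e(m-1,d-1)$. The assertion about Laurent polynomials comes from Lemma 2.4. ∎

### Second step: topological cyclic homology

Let $W=W(k)$, and let $W\langle\varepsilon\rangle=W\oplus W[1]$ be the trivial square-zero extension. Section 3 allows us to compute with this ring in place of $W_n(k)$. We write $\sigma$ for the degree one operator defined by an action of the circle $\mathbb T$.

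**Lemma 2.7.** *The Poincaré series of $\pi_*(F\wedge THH(W))$ is $f\,\Theta(t)$, where*
$$\Theta(t)=\frac{(1+t^{q+1})^2(1+t^q+\dots+t^{(p-1)q})}{1-t^{2p}}.$$
*The Poincaré series of its homology with respect to $\sigma$ is $f\,(1+t^{pq+1})$.*

*Proof.* As a spectrum with circle action, $THH(W)$ is a sum of $f$ copies of $THH(\mathbb Z_p)$. So we may assume $f=1$.

By Bökstedt's calculation (see [AR]),
$$H_*THH(\mathbb Z)=H_*(H\mathbb Z)\otimes\Lambda(\lambda)\otimes\mathbb F_p[\mu].$$
Here $\lambda$ and $\mu$, of degrees $2p-1$ and $2p$, are the images under $\sigma$ of the Milnor generators $\bar\xi_1$ and $\bar\tau_1$. Since $THH(\mathbb Z)/p$ is an $H\mathbb F_p$-algebra, we get
$$\pi_*(F\wedge THH(\mathbb Z)/p)\simeq H_*F\otimes\Lambda(\lambda)\otimes\mathbb F_p[\mu].$$
This isomorphism is the Hurewicz map followed by reduction modulo the augmentation ideal of the dual Steenrod algebra.

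After that reduction, the derivation $\sigma$ kills $\bar\tau_0$ and all decomposable elements of the dual Steenrod algebra. The Milnor generators other than $\bar\tau_0,\bar\xi_1,\bar\tau_1$ have degree at least $2p^2-2$. This exceeds $\dim F=pq+2$, so they do not occur in the coaction on $H_*F$. As $\sigma\lambda=\sigma\mu=0$, we obtain
$$\sigma=\pm P^1\otimes\lambda\pm Q_1\otimes\mu.$$

Now $H_*F$ is free of rank two over $\mathbb F_p[P^1]/(P^1)^p\otimes\Lambda(Q_1)$, with bottom classes in degrees $0$ and $1$. Each of the two resulting summands of our complex is a tensor product of two complexes:

- the factor with differential $Q_1\otimes\mu$, whose homology is its bottom class;
- the factor with differential $P^1\otimes\lambda$, whose homology is spanned by the bottom class and by $\lambda$ times the top class, in degrees $0$ and $pq+1$.

Since $F/p\simeq F\vee\Sigma F$, dividing both Poincaré series by $1+t$ gives the lemma. ∎

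The multiples $0,q,\dots,(p-1)q$ represent each even class modulo $2p$ once. So the coefficients of $\Theta$ are equal to $2$ in all large degrees.

**Proposition 2.8.** *The series $b_{TC(W\langle\varepsilon\rangle)}$ differs by a Laurent polynomial from*
$$f\left(\frac{t^2\,\Theta(t)}{1-t^2}-\frac{t^{2p}(1+t^{pq+1})}{(1-t)(1-t^{2p})}\right)=f\,a(t)\,c(t).\tag{4}$$

*Proof.* We use the weight decomposition of a trivial square-zero extension [LM, KMN]:
$$THH(W\langle\varepsilon\rangle)=THH(W)\vee\bigvee_{m\ge1}THH(W)\wedge B_m,\qquad B_m=\Sigma^{-1}\mathbb T_+\wedge_{C_m}(S^2)^{\wedge m}.$$
The Frobenius sends weight $m$ to weight $pm$. Under the equivalence $(THH(W)\wedge B_{pm})^{tC_p}\simeq THH(W)^{tC_p}\wedge B_m$, it is the Frobenius of $THH(W)$ smashed with $B_m$.

We also use two results of Bökstedt and Madsen [BM]. First, $V(1)_*TC(W)$ is finite, so we may ignore weight $0$. Second, the Frobenius of $THH(W)$ induces the localization at $\mu$ in mod $p$ homotopy. Its fibre thus has mod $p$ homotopy in degrees $\le-2$.

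Put $Y_m=F\wedge THH(W)\wedge B_m$. By [NS], we must compute the fibre of
$$\varphi-\mathrm{can}:\prod_{m\ge1}Y_m^{h\mathbb T}\longrightarrow\prod_{m\ge1}Y_m^{t\mathbb T}.$$
The spectrum $F$ is built from suspensions $\Sigma^iS/p$ with $i\le pq+1$, and $B_m$ has dimension $2m$. Hence
$$\varphi:\pi_dY_m^{h\mathbb T}\to\pi_dY_{pm}^{t\mathbb T}\ \text{ is bijective for } d>2m+pq.\tag{5}$$

*The spectral sequences.* We have $B_m\simeq S^{2m-1}\vee S^{2m}$, and $\sigma$ maps the first generator to $\pm m$ times the second. By Lemma 2.7, the $\sigma$-homology $H_m$ of $\pi_*Y_m$ is zero if $p\nmid m$. If $p\mid m$, its series is
$$f\,t^{2m-1}(1+t)(1+t^{pq+1}).$$
Write $\chi_m=1$ if $p\mid m$, and $\chi_m=0$ otherwise. The image of $\sigma$ in $\pi_*Y_m$ then has series
$$f\,t^{2m}\big(\Theta(t)-\chi_m(1+t^{pq+1})\big).$$

Let $u\in H^2(B\mathbb T)$ be the generator. In the Tate and homotopy fixed point spectral sequences of $Y_m$, we have $d^2=u\sigma$. Their third pages are respectively
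$$H_m[u^{\pm1}]\qquad\text{and}\qquad\operatorname{im}\sigma\oplus H_m[u].$$
We claim that both collapse from there on. (Bruner and Rognes [BR] found a similar collapse in homology.)

In large total degree, the homotopy fixed point page lies in filtration $0$ and has dimension $2f$. So $\dim\pi_dY_m^{h\mathbb T}=2f$ for large $d$. By (5), the same holds for $\pi_dY_{pm}^{t\mathbb T}$. But $H_{pm}[u^{\pm1}]$ already has dimension $2f$ in each degree. Hence the later Tate differentials vanish in large degrees.

For each $r$, some positive power of $u$ and its inverse survive past the $r$-th page of the Tate spectral sequence of the sphere. This follows from the Leibniz rule and the finiteness of the positive stable stems. So $d^r$ is periodic, and it vanishes in all degrees for $r\ge3$. The homotopy fixed point spectral sequence then collapses too, because its third page injects into the Tate page in positive filtration. This proves the claim.

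It follows that
$$\mathrm{can}:\pi_dY_m^{h\mathbb T}\to\pi_dY_m^{t\mathbb T}\ \text{ is onto for } d\le2m \text{ and bijective for } d<2m-1.\tag{6}$$
It also follows that
$$\sum_d\big(\dim\pi_dY_m^{h\mathbb T}-\dim\pi_dY_m^{t\mathbb T}\big)t^d=f\,t^{2m}\Big(\Theta(t)-\chi_m\frac{1+t^{pq+1}}{1-t}\Big).\tag{7}$$

*Surjectivity of $\varphi-\mathrm{can}$.* Fix $d\ge2p^2$ and $m$ prime to $p$. The Tate term of weight $m$ is zero. Given $y_i\in\pi_dY_{mp^i}^{t\mathbb T}$ for $i\ge1$, we must therefore solve
$$\varphi(z_{i-1})-\mathrm{can}(z_i)=y_i\qquad(i\ge1).$$
Let $s$ be the largest index such that $s=0$ or $d>2mp^s$. For $1\le i\le s$ we have
$$d-2mp^{i-1}>d(1-1/p)\ge pq,$$
so $\varphi$ is onto weight $mp^i$ by (5). For $i>s$, the map can is onto weight $mp^i$ by (6). Put $z_s=0$. We can then solve successively for $z_{s-1},\dots,z_0$, and for $z_{s+1},z_{s+2},\dots$

So for $d\ge2p^2$, the group $\pi_d$ of the fibre is the kernel of $\varphi-\mathrm{can}$. By (6), and because $\varphi$ raises weights, this map is bijective on the product of all sufficiently large weights. The dimension of its kernel is therefore the sum over $m$ of the coefficients of $t^d$ in (7). Summing (7) gives (4). ∎

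### Proof of the results of the introduction

The spectrum $K(\mathbb Z_p)$ is an $E_\infty$-algebra over $j$. Indeed, its $K(1)$-localization map is an isomorphism on $\pi_m$ for $m\ge2$ [BM]. So $K(\mathbb Z_p)$ is the pullback of
$$\tau_{\ge0}L_{K(1)}K(\mathbb Z_p)\to\tau_{[0,1]}L_{K(1)}K(\mathbb Z_p)\leftarrow\tau_{\le1}K(\mathbb Z_p).$$
The ring $j$ maps compatibly to this diagram, because $\tau_{\le1}j=\tau_{\le1}S$.

Let $R$ be $W_n(k)$ or $k[x]/x^2$, and put $X_R=\tau_{\ge2}K(R)$. This is a $j$-module. It is moderate, since its homotopy groups are finite of length $O(m)$ in degree $m$ [AKN, HM]. Since $p$ is odd, $K_2(R)=0$ [DS]. Hence Proposition 2.6 applies to $X_R$.

The splitting $BGL(R)^+\simeq BSL(R)^+\times BR^\times$ gives an isomorphism of algebras
$$H^*(GL(R))\simeq H^*(\Omega^\infty X_R)\otimes H^*(R^\times).$$
The second factor is free on generators of degrees $1$ and $2$.

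*Proof of Theorem 1.1.* Let $R=W_n(k)$. The trace $K(R)\to TC(R)$ is an equivalence on connective covers (see [AKN, §2.1]). So $b_{X_R}$ and $b_{TC(R)}$ differ by a Laurent polynomial. By Propositions 3.1 and 2.8, $b_{X_R}$ differs from $f\,a(t)c(t)$ by a Laurent polynomial. We conclude by Proposition 2.6. ∎

*Proof of Proposition 1.2.* By (3) and Lemma 2.4, there are integers $\psi_d(s)\ge0$, independent of $R$ and zero for $s>d+2$, such that
$$g_d(R)\approx\sum_s\psi_d(s)\,b_s(X_R).\tag{8}$$

For $d$ even, $\dim J(d)$ lies between the number of partitions of $d/2$ into powers of $p$ and $2^{h+1}$ times that number. By Mahler's estimate [Ma], the logarithm of this number of partitions is asymptotic to $(\log d)^2/(2\log p)$. With Lemma 2.3, this gives
$$\sum_s\psi_d(s)=d^{(1/2+o(1))\log_pd}$$
for $d$ of either parity. By (2), any fixed set of bounded $s$ contributes only a power of $\log d$ to this sum. Finally, (4) gives
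$$b_s(X_{W_n(k)})=f(1-1/p)\,s+O(1).\tag{9}$$
The estimate for $g_d$ follows.

For the Betti numbers, put $x=\exp\sqrt{2\log p\,\log d}$ and fix $0<\eta<1$. For large $d$, an odd degree $i$ close to $x^{1+\eta}$ carries at least $d$ exterior generators. Their products give at least $2^{\lfloor d/i\rfloor}$ independent classes of degree at most $d$. This gives the lower bound.

For the upper bound, evaluate the Poincaré series at $e^{-y}$ with $y=x^{-(1-\eta)}$:
$$\log\sum_{i\le d}\dim H^i\le yd+\frac{\sum_i g_ie^{-yi}}{1-e^{-y}}\le yd+d^{(1-\eta)^2+o(1)}.$$
This is at most $2yd$ for large $d$. We conclude by letting $\eta$ tend to $0$. ∎

*Proof of Proposition 1.3.* Let $R=k[x]/x^2$. By [HM], the even relative $K$-groups of $R$ vanish, and the relative group in degree $2i-1$ is the quotient $\mathbb W_{2i}(k)/V_2\mathbb W_i(k)$ of big Witt vectors. Its $p$-rank is $f$ times the number of integers at most $2i$ that are prime to $2p$. Hence
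$$\dim\pi_s(X_R/p)=f(1-1/p)\,s/2+O(1).$$
Now $X_R$ is a module over $K(\mathbb F_p)=H\mathbb Z_p$, so $F\wedge X_R$ is a sum of $2p$ shifts of $X_R/p$. Thus $b_s(X_R)=f(p-1)s+O(1)$. This is $p$ times (9), up to a bounded error. Since bounded $s$ contribute negligibly to (8), the result follows. ∎

## 3. Change of ring for $TC$ with coefficients in $F$

**Proposition 3.1.** *For $n\ge2$, the series $b_{TC(W_n(k))}$ and $b_{TC(W\langle\varepsilon\rangle)}$ differ by a Laurent polynomial.*

We use the motivic filtration $\mathrm{fil}^*TC(R)$ of an animated $\mathbb Z_p$-algebra $R$ [BMS, AMMN]. It is a filtered $E_\infty$-ring with graded pieces $\mathbb Z_p(i)(R)[2i]$ for $i\ge0$. The connectivity of $\mathrm{fil}^i$ tends to infinity with $i$. Put $\mathbb A=\mathrm{fil}^*TC(\mathbb Z_p)$.

We need the following two results.

**(a)** [HLS, Theorem 1.1 and its stacky refinement.] The functor $R\mapsto\mathbb F_p(*)(R)/v_1$ factors through the derived reduction $R\mapsto R/p^2$. This holds already for the locus $p=v_1=0$ of the syntomic stack. It therefore respects the module structure over $\mathbb Z_p(*)(\mathbb Z_p)$.

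**(b)** [AKN, §1.1.] For $i\ge1$, the complex $\mathbb Z_p(i)(W_n(k))$ has finite cohomology, concentrated in degrees $1$ and $2$. Its $H^2$ vanishes for large $i$.

**Lemma 3.2.** *There is a finite filtered $\mathbb A$-module $\widetilde F$, with underlying module $F\wedge TC(\mathbb Z_p)$, such that*
$$\mathrm{gr}\,\widetilde F\simeq E\otimes_{\mathrm{gr}\,\mathbb A}\mathrm{gr}\,\mathbb A/(p,v_1).$$
*Here $E$ is a $\mathrm{gr}\,\mathbb A$-module with one cell of weight $i$ and degree $2i$ for each $i=0,p-1,\dots,(p-1)^2$.*

*Proof.* We first lift $C\wedge TC(\mathbb Z_p)$ cell by cell, placing the cell of degree $2i$ in filtration $i$. The spectrum $\mathrm{gr}^i\mathbb A$ has homotopy in degrees at most $2i$. So, for the module already constructed, the quotient by $\mathrm{fil}^i$ has homotopy in degrees at most $2i-2$. The next attaching map has degree $2i-1$, and therefore lifts to $\mathrm{fil}^i$. Call the resulting module $\widetilde C$, and put $E=\mathrm{gr}\,\widetilde C$.

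For the same reason, the map $\Sigma^qS/p\to S/p\to TC(\mathbb Z_p)/p$ defined by $v_1$ lifts to filtration $p-1$. This gives a filtered self-map of $\mathbb A/p$. On graded pieces it is multiplication by the syntomic class $v_1\in H^0(\mathbb F_p(p-1)(\mathbb Z_p))$, up to a unit. We take for $\widetilde F$ the tensor product over $\mathbb A$ of its cofibre with $\widetilde C$. ∎

*Proof of Proposition 3.1.* The rings $W_n(k)$ and $W\langle\varepsilon\rangle$ are the derived quotients of $W$ by $p^n$ and by $0$. Since $n\ge2$, their derived reductions modulo $p^2$ are equivalent.

For $R$ either of these rings, $\widetilde F\otimes_{\mathbb A}\mathrm{fil}^*TC(R)$ is a convergent filtration of $F\wedge TC(R)$. Its associated graded is
$$E\otimes_{\mathrm{gr}\,\mathbb A}\big(\mathbb F_p(*)(R)[2*]/v_1\big).$$
By (a), this is the same for the two rings.

By (b), each graded piece has finite total homotopy. (In weight $0$, use $\mathbb Z_p(0)(W_n(k))\simeq\mathbb Z_p\oplus\mathbb Z_p[-1]$.) Moreover, for large $i$, the $i$-th piece has homotopy only in degrees $2i-1$, $2i$ and $2i+1$.

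A differential leaving that piece lands in degree at most $2i$, where all later pieces vanish. Both spectral sequences therefore degenerate in large degrees. So the two groups $\pi_d(F\wedge TC(R))$ have the same dimension for large $d$. ∎

## References

- **[AKN]** B. Antieau, A. Krause, T. Nikolaus, *On the K-theory of $\mathbb Z/p^n$*, arXiv:2405.04329.
- **[AMMN]** B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, *On the Beilinson fiber square*, Duke Math. J. 171 (2022).
- **[AR]** V. Angeltveit, J. Rognes, *Hopf algebra structure on topological Hochschild homology*, Algebr. Geom. Topol. 5 (2005).
- **[BM]** M. Bökstedt, I. Madsen, *Topological cyclic homology of the integers*, Astérisque 226 (1994); *Algebraic K-theory of local number fields: the unramified case*, Ann. of Math. Stud. 138 (1995).
- **[BMS]** B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
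- **[BR]** R. Bruner, J. Rognes, *Differentials in the homological homotopy fixed point spectral sequence*, Algebr. Geom. Topol. 5 (2005).
- **[DS]** R. K. Dennis, M. Stein, *$K_2$ of discrete valuation rings*, Adv. Math. 18 (1975).
- **[EF]** L. Evens, E. Friedlander, *On $K_*(\mathbb Z/p^2\mathbb Z)$ and related homology groups*, Trans. Amer. Math. Soc. 270 (1982).
- **[FF]** V. Franjou, E. Friedlander, *Cohomology of bifunctors*, Proc. London Math. Soc. 97 (2008).
- **[G]** P. Goerss, *Hopf rings, Dieudonné modules, and $E_*\Omega^2S^3$*, Contemp. Math. 239 (1999).
- **[GLM]** P. Goerss, J. Lannes, F. Morel, *Hopf algebras, Witt vectors, and Brown–Gitler spectra*, Contemp. Math. 146 (1993).
- **[HLS]** J. Hahn, I. Levy, A. Senger, *Crystallinity for syntomic cohomology, étale cohomology, and algebraic K-theory*, arXiv:2409.20543.
- **[HM]** L. Hesselholt, I. Madsen, *Cyclic polytopes and K-theory of truncated polynomial algebras*, Invent. Math. 130 (1997).
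- **[KMN]** A. Krause, J. McCandless, T. Nikolaus, *Polygonic spectra and TR with coefficients*, preprint (2023).
- **[LM]** A. Lindenstrauss, R. McCarthy, *On the Taylor tower of relative K-theory*, Geom. Topol. 16 (2012).
- **[M]** M. Mahowald, *bo-resolutions*, Pacific J. Math. 92 (1981).
- **[Ma]** K. Mahler, *On a special functional equation*, J. London Math. Soc. 15 (1940).
- **[NS]** T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- **[Q]** D. Quillen, *On the cohomology and K-theory of the general linear groups over a finite field*, Ann. of Math. 96 (1972).
- **[S]** L. Schwartz, *Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture*, University of Chicago Press (1994).
- **[T]** A. Touzé, *Cohomologie du groupe linéaire à coefficients dans les polynômes de matrices*, C. R. Math. Acad. Sci. Paris 345 (2007).
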